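\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\mb}{\mathbf}
\newcommand{\EP}{\mathsf{N}}
\newcommand{\C}{\mathsf{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the Capacity of Gaussian Cognitive Z-Interference Channels and of Secret Writing on Dirty Paper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the capacity region of the Gaussian cognitive Z-interference channel, which was unknown over a wide intermediate range of the cross gain. More generally, the capacity region of the Gaussian cognitive interference channel is found for all powers whenever the cross gains satisfy $|b|\ge1$ and $0\le ab\le1$. The result extends to a compound primary receiver. The converse makes the cognitive receiver one component of a compound dirty-paper channel, gives every component its own auxiliary variable, and ties the components together by the concavity of entropy power. The same argument settles the Gaussian wiretap channel with interference known at the transmitter. Its secrecy capacity and secret-key capacity, previously known to within half a bit, are obtained exactly, together with the trade-off between them.
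\end{abstract}

\section{Introduction}

An encoder that knows an interfering signal in advance can code against it. Gel'fand and Pinsker \cite{GP} found the capacity of such channels in terms of an auxiliary random variable (RV). For additive Gaussian interference, Costa \cite{Costa83} showed that an auxiliary RV tuned to the noise level of the receiver removes the effect of the interference entirely. This is \emph{dirty-paper coding} (DPC). In many networks the codeword has a second duty, such as being decodable by another receiver or being hidden from an eavesdropper. The best known codes then detune the auxiliary RV, and the question is whether the resulting loss is unavoidable.

We study this question first for the Gaussian cognitive interference channel \cite{DMT}. A cognitive transmitter of power $P$ knows the message of a primary transmitter of power $Q$. The cross gain into the cognitive receiver is $a$, and the one into the primary receiver is $b$. The capacity region is known for $|b|\le1$ \cite{WVA,JV}, under very strong interference \cite{MYK}, and in the ``primary decodes cognitive'' regime of \cite{RTD}, where it is also approximated within a constant gap. It has remained open even for the \emph{Z-interference channel} $a=0$ (called the S-channel in \cite{RTD}) and for the degraded channel $ab=1$. For $a=0$, the results of \cite{RTD,Jiang,VV} leave the range
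\begin{equation}
\sqrt{1+Q/(1+P)}<|b|<\sqrt{PQ}+\sqrt{1+Q+PQ},\label{gap}
\end{equation}
which is roughly $1.4<|b|<20.5$ when $P=Q=10$. Versions with several primary receivers were studied in \cite{BPS}. The second problem we treat is the Gaussian wiretap channel with known interference, introduced by Mitrpant, Vinck and Luo \cite{MVL}. Achievable rates appear in \cite{MVL,CV,PER,Bunin}. For general parameters, the secrecy capacity \cite{ElHalabi} and the secret-key capacity \cite{KDW} were known to within half a bit. In neither problem can one presume that single-letter binning is optimal, since this fails for general broadcast channels \cite{HLL}.

We solve the cognitive channel for $|b|\ge1$ and $0\le ab\le1$, which closes \eqref{gap} and covers the degraded channel, and we solve the wiretap channel for all parameters. Our argument resembles an idea of Piantanida and Shamai \cite{PS} for compound state-dependent channels, which builds on indirect decoding \cite{NEG} and was found independently in \cite{NEC}. When one message must cross several channels that share a state, each channel should be given its own auxiliary RV. In our direct part, the cognitive message reaches the receivers through different, nested auxiliary RVs, as in the degraded case of \cite{PS}. This yields essentially known rates. The novelty is in the converse. The individual rate and the sum rate favor different auxiliary RVs, so bounding them separately on the given channel is loose. We therefore embed the cognitive receiver in a compound channel with degraded components, indexed by the noise variance, and evaluate each bound on the component that fits it. The components are tied together by Costa's entropy power inequality \cite{Costa85}, and the Marton binning of \cite{PS} is not needed.

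Several ingredients have precedents. Fictitious receivers and correlated noises are established converse tools \cite{Sato,GN}, and Costa's inequality was applied to secrecy in \cite{LLPS}. A precursor of our inequality \eqref{ub3} underlies the bound of Grover, Wagner and Sahai \cite{GWS} for information embedding and the vector Witsenhausen problem. Matching bounds for those estimation problems were reported in \cite{CM,Xu}. Section \ref{sec-main} states the main results and Section \ref{sec-proof} proves them. Section \ref{sec-wiretap} treats the wiretap channel.

\section{Problem Statement and Main Results}\label{sec-main}

This section defines the cognitive channel, states an inner bound and the inequalities behind the converse, and then gives the capacity region.

\subsection{Definitions and Problem Statement}

Logarithms are natural and $\C(x)=\frac12\log(1+x)$. Boldface letters denote random vectors in $\mathbb R^n$ with finite second moments, and
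\[
\langle\mb A,\mb B\rangle=\tfrac1n\mathbb E[\mb A^T\mb B],\qquad
\|\mb A\|^2=\langle\mb A,\mb A\rangle,\qquad
\EP(\mb A|W)=\tfrac1{2\pi e}\,e^{\frac2n h(\mb A|W)} .
\]
The Gaussian maximum entropy bound reads $\EP(\mb A|W)\le\EP(\mb A)\le\|\mb A\|^2$. The vectors $\mb Z,\mb Z'$ are standard Gaussian, independent of each other and of all messages and inputs.

The cognitive transmitter sends $\mb X$ and the primary transmitter sends $\mb S$. The cognitive and primary receivers observe, respectively,
\begin{equation}
\mb Y_1=\mb X+a\mb S+\mb Z,\qquad
\mb Y'_k=\beta\mb X+\theta\mb S+\mb Z',\quad k=(\beta,\theta)\in\Theta .\label{channel}
\end{equation}
The set $\Theta$ is finite, and $k$ is known to the primary receiver only. The usual cognitive interference channel is $\Theta=\{(b,1)\}$. Changing the signs of $\mb X$ and $\mb Y_1$ preserves $ab$, so we may take $b\ge0$.

\begin{definition}[Code and capacity region]
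The messages $M_1,M_2$ are independent and uniform on sets of sizes $\lceil e^{nR_1}\rceil$ and $\lceil e^{nR_2}\rceil$. The input $\mb S$ is a function of $M_2$ and the input $\mb X$ is a function of $(M_1,M_2)$, with $\|\mb X\|^2\le P$ and $\|\mb S\|^2\le Q$, where $P,Q>0$. A pair $(R_1,R_2)$ is achievable if, along a sequence of codes with $n\to\infty$, the message $M_1$ is decoded from $\mb Y_1$ and $M_2$ is decoded from every $\mb Y'_k$ with vanishing error probability. The capacity region is the closure of the set of achievable pairs.
\end{definition}

\begin{definition}[Test input]\label{def-test}
Let $T,U$ be independent standard Gaussian RVs. For $\psi\in\mathbb R$ and $|\phi|<\pi/2$, the test input $(\psi,\phi)$ is
\[
X=\sqrt P\,(T\cos\psi+U\sin\psi),\qquad S=\sqrt Q\,(T\cos\phi+U\sin\phi).
\]
The numbers $s,u,s_k,u_k$ are defined by $X+aS=sT+uU$ and $\beta X+\theta S=s_kT+u_kU$.
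\end{definition}

For a test input, $X$ is a linear function of $(U,S)$ and $I(U;S)=-\log\cos\phi$.

\subsection{Lower and Upper Bounds}

Let $\mathcal R$ be the set of nonnegative pairs $(R_1,R_2)$ such that, for some test input and all $k\in\Theta$,
\begin{align}
R_1&\le I(U;Y_1)-I(U;S)=\C\Big(\frac{u^2}{1+s^2}\Big)+\log\cos\phi,\label{R1}\\
R_1+R_2&\le I(U;Y_1)+I(S;Y'_k|U)=\C\Big(\frac{u^2}{1+s^2}\Big)+\C(s_k^2),\label{R2}\\
R_1+R_2&\le I(U,S;Y'_k)=\C(s_k^2+u_k^2).\label{R3}
\end{align}

\begin{theorem}\label{thm-lower}
If $\beta\ge1$ and $\theta\ge0$ for all $(\beta,\theta)\in\Theta$, then $\mathcal R$ is contained in the capacity region.
\end{theorem}

For one primary receiver this belongs to the known binning inner bounds \cite{MGKS,RTD}. We include a proof to cover general $\Theta$. The next theorem is the main tool of the converse. It concerns the compound channel with degraded components
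\begin{equation}
\big\{\mb Y_t=\mb V+\sqrt t\,\mb Z\big\}_{t>0}.\label{family}
\end{equation}
When $\mb V=\mb X+a\mb S$, the component $t=1$ is the cognitive receiver.

\begin{theorem}\label{thm-upper}
Let $W$ be a finite-valued RV, jointly distributed with $\mb V$, and put $\Omega=\|\mb V\|^2$. There is a number $r\in[0,\sqrt\Omega]$ such that, with $L_t=\frac12\log\frac{\Omega+t}{r^2+t}$,
\begin{align}
\tfrac1nI(W;\mb Y_1)&\le L_1,\label{ub1}\\
\tfrac1nI(W;\mb Y_1)-\tfrac1nI(W;\mb Y_t)&\le L_1-L_t\qquad\text{for all }t\ge1,\label{ub2}\\
\tfrac1nI(W;\mb Y_1)+\tfrac12\log\EP(\mb A+\sigma\mb Z|W)&\le L_1+\tfrac12\log\big[(\kappa r+\|\mb A-\kappa\mb V\|)^2+\sigma^2\big].\label{ub3}
\end{align}
The last inequality holds for all $\kappa,\sigma\ge0$ and every $\mb A$, jointly distributed with $(W,\mb V)$, for which $h(\mb A+\sigma\mb Z|W)$ is finite.
\end{theorem}

\begin{remark}
Inequality \eqref{ub2} is a form of the single-crossing property \cite{GWSV}. What matters here is that one number $r$ serves all three inequalities. For an arbitrary code it plays the role that $s$ plays for a test input.
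\end{remark}

\subsection{Capacity of Some Cognitive Channels}

\begin{theorem}\label{thm-capacity}
Suppose that $a\ge0$, and that $\beta\ge1$ and $\theta\ge a\beta$ for all $(\beta,\theta)\in\Theta$. Then the capacity region of \eqref{channel} is $\mathcal R$. In particular, this holds for the cognitive interference channel with $b\ge1$ and $0\le ab\le1$.
\end{theorem}

Since the case $b\le1$ is known \cite{WVA,JV}, the following special case completes the solution of the Z-interference channel.

\begin{corollary}[Z-interference channel]
For $a=0$ and $b\ge1$, the capacity region consists of the nonnegative pairs that satisfy, for some $\psi\in\mathbb R$ and $|\phi|<\pi/2$,
\begin{align*}
R_1&\le\frac12\log\frac{(1+P)\cos^2\phi}{1+P\cos^2\psi},\\
R_1+R_2&\le\frac12\log\frac{1+P}{1+P\cos^2\psi}+\C\big((b\sqrt P\cos\psi+\sqrt Q\cos\phi)^2\big),\\
R_1+R_2&\le\C\big(b^2P+Q+2b\sqrt{PQ}\cos(\psi-\phi)\big).
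\end{align*}
\end{corollary}

The phases of a complex Z-interference channel can be removed by rotating inputs and outputs. One complex use then equals two real uses, so the complex case is settled as well.

\section{Proof of Theorems \ref{thm-lower}, \ref{thm-upper} and \ref{thm-capacity}}\label{sec-proof}

\emph{Notation and tools:} Typicality means weak typicality for the Gaussian densities of a test input. We use two published results.
\begin{itemize}
\item \emph{Concavity of entropy power} \cite{Costa85}. For every random vector $\mb V$ with finite second moment, $\EP(\mb V+\sqrt t\,\mb Z)$ is concave in $t>0$.
\item \emph{Soft covering} \cite{Cuff}. Let $(U,S)$ be jointly Gaussian and $R>I(U;S)$. Draw $\lceil e^{nR}\rceil$ codewords i.i.d.\ from $p_U^n$ and send a uniformly chosen one through $p_{S|U}^n$. The total variation distance between the output law and $p_S^n$, averaged over codebooks, tends to zero.
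\end{itemize}
In both direct parts, the input powers are first reduced by an arbitrarily small amount, and a block that exceeds its power limit is replaced by zero. That event has vanishing probability and the rate expressions are continuous, so we do not mention it again.

\subsection{Proof of Theorem \ref{thm-lower}}

Fix $(R_1,R_2)\in\mathcal R$ and its test input, and let $J=I(U;Y_1)-I(U;S)$. If $J=0$, then $R_1=0$, and \eqref{R3} is achieved when both transmitters send multiples of one Gaussian codeword. So assume $J>0$. Put $R_a=\min\{J,R_1+R_2\}\ge R_1$ and $R_b=R_1+R_2-R_a$. An index $m_a$ of rate $R_a$ carries $M_1$ and part of $M_2$, and an index $m_b$ of rate $R_b$ carries the rest of $M_2$. By \eqref{R2} and \eqref{R3},
\begin{equation}
R_a\le J,\qquad R_b\le I(U;S)+I(S;Y'_k|U),\qquad R_a+R_b\le I(U,S;Y'_k).\label{split}
\end{equation}

\emph{Code generation:} Fix $R_0>I(U;S)$. Draw the codewords $\mb s(m_b)$ from $p_S^n$ and the codewords $\mb u(m_a,l)$, $1\le l\le\lceil e^{nR_0}\rceil$, from $p_U^n$, all independently.

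\emph{Encoding:} The primary transmitter sends $\mb s(m_b)$. The cognitive transmitter uses a likelihood encoder \cite{SCP}: it picks $l$ with probability proportional to $p^n_{S|U}(\mb s(m_b)|\mb u(m_a,l))$. It then sends the linear function of the two codewords prescribed by the test input.

Fix the transmitted $(m_a,m_b)$. Consider the ideal experiment in which $l$ is uniform and $\mb s(m_b)$ is drawn from $p^n_{S|U}(\cdot|\mb u(m_a,l))$. The law of $l$ given the codebooks is the same in both experiments. By soft covering, the two joint laws are therefore at vanishing total variation distance. In the ideal experiment the transmitted pair and the outputs are i.i.d.\ as under the test input, and all other codewords are independent of them.

\emph{Decoding:} The cognitive receiver finds $m_a$ through the auxiliary RV $U$. It looks for the unique $m_a$ such that $\mb u(m_a,l)$ is jointly typical with $\mb y_1$ for some $l$. This succeeds if $R_a+R_0<I(U;Y_1)$.

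The primary receiver finds $(m_a,m_b)$ through the auxiliary RV $(U,S)$. It looks for the unique pair such that $(\mb u(m_a,l),\mb s(m_b))$ is jointly typical with $\mb y'_k$ for some $l$. A competitor differs in its $\mb u$-codeword, its $\mb s$-codeword, or both. Decoding thus succeeds if
\[
R_a+R_0<I(U;S,Y'_k),\qquad R_b<I(S;U,Y'_k),\qquad R_a+R_0+R_b<I(U;S)+I(U,S;Y'_k),
\]
where the middle condition is not needed if $R_b=0$. Since $\beta\ge1$, we have $J\le I(U;Y_1|S)\le I(U;Y'_k|S)$. All the conditions now follow from \eqref{split} if the positive rates are reduced slightly and $R_0$ is close to $I(U;S)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm-upper}}

Let $f(t)=\EP(\mb Y_t|W)$. This is a weighted geometric mean, over the values of $W$, of positive concave functions. Hence $f$ is concave. Also $f(t)\ge t$, so a supporting line of $f$ at $t=1$ has slope $c\ge1$ and a nonnegative intercept, which we write as $cr^2$ with $r\ge0$. Thus
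\begin{equation}
f(t)\le c\,(r^2+t)\quad\text{for all }t>0,\qquad f(1)=c\,(r^2+1).\label{tangent}
\end{equation}
Since $\EP(\mb Y_1)\le\Omega+1$,
\begin{equation}
0\le\tfrac1nI(W;\mb Y_1)\le L_1-\tfrac12\log c .\label{withc}
\end{equation}
This proves \eqref{ub1} and $r^2\le\Omega$.

For $t>1$, realize $\mb Y_t$ as $\mb Y_1+\sqrt{t-1}\,\mb Z'$. The best multiple of $\mb Y_t$ estimates $\mb Z'$ with mean square error $(\Omega+1)/(\Omega+t)$ per letter. Therefore
\[
h(\mb Y_t)-h(\mb Y_1)=I(\mb Z';\mb Y_t)\ge\frac n2\log\frac{\Omega+t}{\Omega+1}.
\]
By \eqref{tangent}, $h(\mb Y_t|W)-h(\mb Y_1|W)\le\frac n2\log\frac{r^2+t}{r^2+1}$. Subtracting gives \eqref{ub2}.

Put $\mb B=\mb A+\sigma\mb Z$ and $d=\|\mb A-\kappa\mb V\|$. In view of \eqref{withc}, inequality \eqref{ub3} follows from
\begin{equation}
\EP(\mb B|W)\le c\,\big[(\kappa r+d)^2+\sigma^2\big].\label{transport}
\end{equation}
For $\kappa=0$ this holds by the maximum entropy bound, because $c\ge1$. For $\kappa>0$ we compare $\mb B$ with a suitable component. Take $\lambda\in[0,1]$ and $\eta>0$, and let
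\[
\mb G=\kappa\mb V+\lambda\sigma\mb Z+\sqrt\eta\,\mb Z',\qquad p^2=\kappa^2r^2+\lambda^2\sigma^2,\qquad q^2=d^2+(1-\lambda)^2\sigma^2,
\]
with $p,q\ge0$. Given $W$, the vector $\mb G$ has the law of $\kappa\mb Y_t$, where $\kappa^2t=\lambda^2\sigma^2+\eta$. So \eqref{tangent} gives $\EP(\mb G|W)\le c\,(p^2+\eta)$. Moreover $\|\mb B-\mb G\|^2=q^2+\eta$, and
\[
h(\mb B|W)=h(\mb G|W)+h(\mb B|\mb G,W)-h(\mb G|\mb B,W)\le h(\mb G|W)+h(\mb B-\mb G)-h(\sqrt\eta\,\mb Z').
\]
It follows that $\EP(\mb B|W)\le c\,(p^2+\eta)(q^2+\eta)/\eta$. The infimum over $\eta$ is $c\,(p+q)^2$. Finally choose $\lambda=\kappa r/(\kappa r+d)$, or any $\lambda$ if $\kappa r+d=0$. The plane vectors $(\kappa r,\lambda\sigma)$ and $(d,(1-\lambda)\sigma)$ are then parallel, so $(p+q)^2=(\kappa r+d)^2+\sigma^2$. This proves \eqref{transport}. \hfill$\blacksquare$

\subsection{One Auxiliary Variable for Each Component}

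Fix the difference $\psi-\phi$ of a test input. This fixes the law of $(X,S)$, and $\phi$ then selects the auxiliary RV. Put $V=X+aS$, $Y_t=V+\sqrt tZ$ and
\begin{equation}
\mu=\sqrt P\cos(\psi-\phi)+a\sqrt Q,\qquad\nu=\sqrt P\sin(\psi-\phi),\qquad\Omega=\mu^2+\nu^2 .\label{munu}
\end{equation}
Then $\mathbb E V^2=\Omega$, $s=\mu\cos\phi-\nu\sin\phi$ and $u=\mu\sin\phi+\nu\cos\phi$. Define $\phi_t$ by
\[
\tan\phi_t=\frac{\mu\nu}{\nu^2+t},\qquad\phi_\infty=0 .
\]
We write $U_t$, $s(t)$, $u(t)$ and $s_k(t)$ for the quantities of the test input with $\phi=\phi_t$. Up to scaling, $U_t$ is Costa's auxiliary RV for component $t$.

\begin{lemma}\label{lem-aux}
(i) For $t>0$, the rate $I(U;Y_t)-I(U;S)$ is strictly increasing in $\phi$ below $\phi_t$ and strictly decreasing above it. Its maximum is $\C(\nu^2/t)$.

(ii) Let $\mu\ge0$ and $\nu>0$. As $t$ runs over $[0,\infty]$, the number $s(t)$ is continuous and nondecreasing, from $0$ to $\mu$. For each such $t$, the number $\kappa_t=\sin\phi_t/u(t)\ge0$ satisfies
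\begin{equation}
\kappa_t\,s(t)+\big\|S/\sqrt Q-\kappa_tV\big\|=\cos\phi_t .\label{kappa}
\end{equation}
\end{lemma}

\begin{IEEEproof}
With $x=\tan\phi$,
\[
I(U;Y_t)-I(U;S)=\frac12\log\frac{(\Omega+t)\cos^2\phi}{s^2+t}=\frac12\log\frac{\Omega+t}{t(1+x^2)+(\mu-\nu x)^2}.
\]
The last denominator is a strictly convex quadratic in $x$. Its minimum is $t(\Omega+t)/(\nu^2+t)$, attained at $x=\tan\phi_t$. This proves (i).

In (ii), $\phi_t$ moves monotonically from $\arctan(\mu/\nu)$ to $0$, which gives the first claim and $u(t)>0$. The choice of $\kappa_t$ cancels the $U$-coordinate, so $S/\sqrt Q-\kappa_tV=(\cos\phi_t-\kappa_ts(t))\,T$. The coefficient equals $\nu/u(t)>0$,and \eqref{kappa} follows.
\end{IEEEproof}

The norm in \eqref{kappa} depends only on second moments. So \eqref{kappa} also holds for any vectors $(\mb X,\mb S)$ whose inner products are those of $(X,S)$.

\subsection{Proof of Theorem \ref{thm-capacity}}

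The direct part is Theorem \ref{thm-lower}. For the converse, consider a sequence of reliable codes.

\emph{Normalization:} Deterministic offsets of the inputs can be removed by the receivers. We center $\mb X$ and $\mb S$ and add orthogonal offsets so that $\|\mb S\|^2=Q$ and $\|\mb X\|^2=P+1/n$. We write $P$ for $P+1/n$ until the last step. The offset of $\mb X$ is nonzero, so $\rho=\langle\mb X,\mb S\rangle/\sqrt{PQ}$ lies in $(-1,1)$. Define $\mu,\nu,\Omega$ by \eqref{munu} with $\psi-\phi=\arccos\rho$, and let $\mb V=\mb X+a\mb S$. Then $\nu>0$, $\|\mb V\|^2=\Omega$ and $\|\mb V-\mu\mb S/\sqrt Q\|=\nu$. For $k=(\beta,\theta)$ put $\delta=(\theta-a\beta)\sqrt Q\ge0$. The noiseless signal at the primary receiver is
\[
\mb A_k=\beta\mb V+\delta\,\mb S/\sqrt Q .
\]

\emph{Basic bounds:} By Fano's inequality, for some $\epsilon_n\to0$ and all $k$,
\begin{align}
R_1-\epsilon_n&\le\tfrac1nI(M_1;\mb Y_1),\label{F1}\\
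R_1+R_2-\epsilon_n&\le\tfrac1nI(M_1;\mb Y_1)+\tfrac1nI(M_2;\mb Y'_k|M_1)=\tfrac1nI(M_1;\mb Y_1)+\tfrac12\log\EP(\mb Y'_k|M_1),\label{F2}\\
R_1+R_2-\epsilon_n&\le\tfrac1nI(M_1;\mb Y_1|M_2)+\tfrac1nI(M_2;\mb Y'_k)\le\C(\|\mb A_k\|^2).\label{F3}
\end{align}
The last step uses $\beta\ge1$, which gives $I(M_1;\mb Y_1|M_2)\le I(M_1;\mb Y'_k|M_2)$. Since $M_1$ is independent of $\mb S$, every component satisfies
\begin{equation}
\tfrac1nI(M_1;\mb Y_t)\le\tfrac1nI(M_1;\mb Y_t|\mb S)\le\C(\nu^2/t).\label{comp}
\end{equation}

Apply Theorem \ref{thm-upper} with $W=M_1$ to obtain $r$. We exhibit a test input for which \eqref{R1}--\eqref{R3} hold up to $\epsilon_n$.

\emph{Case 1: $r\ge\mu$.} We have $r\le\sqrt\Omega\le\sqrt P+a\sqrt Q$. So there is $\rho'\in[\rho,1]$ with $\rho'\sqrt P+a\sqrt Q=r$. Take $\phi=0$ and $\psi=\arccos\rho'$. This test input has $s=r$ and $s_k=\beta r+\delta$. Because $a,\beta,\theta\ge0$ and $\rho'\ge\rho$, it also has $s^2+u^2\ge\Omega$ and $s_k^2+u_k^2\ge\|\mb A_k\|^2$. In particular $I(U;Y_1)\ge L_1$. Now \eqref{F1} and \eqref{ub1} give \eqref{R1}. Inequalities \eqref{F2} and \eqref{ub3}, with $\mb A=\mb A_k$, $\sigma=1$ and $\kappa=\beta$, give \eqref{R2}. Finally \eqref{F3} gives \eqref{R3}.

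In the remaining cases $r<\mu$. By Lemma \ref{lem-aux} there is $t\in[0,\infty)$ with $s(t)=r$, and then $L_1=I(U_t;Y_1)$. Apply \eqref{ub3} with $\mb A=\mb A_k$, $\sigma=1$ and $\kappa=\beta+\delta\kappa_t$. By \eqref{kappa},
\[
\kappa r+\|\mb A_k-\kappa\mb V\|=\beta s(t)+\delta\cos\phi_t=s_k(t).
\]
Hence \eqref{F2} yields
\begin{equation}
R_1+R_2-\epsilon_n\le I(U_t;Y_1)+\C\big(s_k(t)^2\big).\label{sumt}
\end{equation}
Also, \eqref{F3} is \eqref{R3} for every test input with correlation $\rho$.

\emph{Case 2: $r<\mu$ and $t\ge1$.} Take the auxiliary RV $U_t$. Then \eqref{sumt} is \eqref{R2}. For \eqref{R1} we pass through component $t$. We have $L_t=I(U_t;Y_t)$, and Lemma \ref{lem-aux} gives $\C(\nu^2/t)=I(U_t;Y_t)-I(U_t;S)$. So \eqref{F1}, \eqref{ub2} and \eqref{comp} give
\[
R_1-\epsilon_n\le L_1-L_t+\C(\nu^2/t)=I(U_t;Y_1)-I(U_t;S).
\]

\emph{Case 3: $r<\mu$ and $t<1$.} Take the auxiliary RV $U_1$. Then \eqref{R1} follows from \eqref{F1} and from \eqref{comp} for component $1$. It remains to show that the right side of \eqref{sumt} does not decrease when $t$ is replaced by $1$. That side equals
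\[
\tfrac12\log(\Omega+1)+\tfrac12\log\big[1-x_t^2+(\beta x_t+\delta y_t)^2\big],\qquad
x_t=\frac{s(t)}{\sqrt{1+s(t)^2}},\quad y_t=\frac{\cos\phi_t}{\sqrt{1+s(t)^2}} .
\]
Since $\beta\ge1$ and $\delta\ge0$, it is nondecreasing in $x_t\ge0$ and in $y_t\ge0$. We have $x_t\le x_1$ by Lemma \ref{lem-aux}(ii). We have $y_t\le y_1$ by Lemma \ref{lem-aux}(i), because $\frac12\log[(\Omega+1)y_t^2]=I(U_t;Y_1)-I(U_t;S)$.

\emph{Passage to the limit:} For each $n$ we have found angles $(\psi,\phi)$ for which \eqref{R1}--\eqref{R3} hold up to $\epsilon_n$, at power $P+1/n$. Inequality \eqref{R1} keeps $\cos\phi$ bounded away from zero. A convergent subsequence of the angles shows that $(R_1,R_2)\in\mathcal R$. The same argument shows that $\mathcal R$ is closed. \hfill$\blacksquare$

\section{Application Example: Secret Writing on Dirty Paper}\label{sec-wiretap}

We now take $a=1$ and let $\mb S$ be i.i.d.\ Gaussian interference of power $Q$, known noncausally at the transmitter only. The legitimate receiver and the eavesdropper observe the components $t=1$ and $t=N$ of \eqref{family}:
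\[
\mb Y_1=\mb X+\mb S+\mb Z,\qquad\mb Y_N=\mb X+\mb S+\sqrt N\,\mb Z',\qquad N>1 .
\]
This is the model of \cite{MVL}. For $N\le1$ no secrecy is possible.

A uniform message $M$ of rate $R_M$ is independent of $\mb S$. A stochastic encoder maps $(M,\mb S)$ to an input with $\|\mb X\|^2\le P$ and to a key $K$ in a set of size $\lceil e^{nR_K}\rceil$. The pair $(R_M,R_K)$ is achievable if $(M,K)$ can be decoded from $\mb Y_1$ with vanishing error probability while
\begin{equation}
H(M,K|\mb Y_N)\ge n(R_M+R_K)-o(n).\label{secrecy}
\end{equation}
The capacity region is the closure of the set of achievable pairs. Its intercepts are the secrecy capacity $C_M$ and the secret-key capacity $C_K$.

\subsection{Capacity Region and Comparison with Earlier Bounds}

\begin{theorem}\label{thm-wiretap}
For all $P,Q>0$ and $N>1$, the capacity region consists of the nonnegative pairs that satisfy, for some $\psi\in\mathbb R$ and $|\phi|<\pi/2$,
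\begin{align}
R_M&\le\C\Big(\frac{u^2}{1+s^2}\Big)+\log\cos\phi,\label{W1}\\
R_M+R_K&\le\C\Big(\frac{u^2}{1+s^2}\Big)-\C\Big(\frac{u^2}{N+s^2}\Big),\label{W2}
\end{align}
where $s=\sqrt P\cos\psi+\sqrt Q\cos\phi$ and $u=\sqrt P\sin\psi+\sqrt Q\sin\phi$. In particular, $C_M$ is the maximum over $(\psi,\phi)$ of the smaller of the two right sides.
\end{theorem}

The right sides are $I(U;Y_1)-I(U;S)$ and $I(U;Y_1)-I(U;Y_N)$. These are known achievable expressions \cite{MVL,CV,PER,Bunin}, and the contribution is the converse.

\emph{Coding strategy:} The proofs show that only the auxiliary RVs $U_t$ and their limits are needed. In the wiretap channel, $t>1$ is dominated by $t=1$, so the encoder writes on dirty paper for a receiver better than the real one. In the cognitive channel it writes for a worse receiver, $t\in[1,\infty]$. There the endpoints $t=1$ and $t=\infty$ are DPC and superposition coding, the two schemes that were known to be optimal on the two sides of \eqref{gap}.

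\emph{Comparison:} The earlier upper bound on $C_M$ \cite{ElHalabi} is the maximum over inputs of $\min\{I(X;Y_1|S),\,I(X,S;Y_1)-I(X,S;Y_N)\}$. It is strictly larger than $C_M$ whenever
\[
\C(P)>\C(P+Q)-\C\big((P+Q)/N\big).
\]
Indeed, for Gaussian inputs with correlation $\rho$ its two terms are $\C(\nu^2)$ and $\C(\Omega)-\C(\Omega/N)$. Under the displayed condition their minimum has a unique maximizer $\rho\in(0,1)$, at which they are equal. At this $\rho$, the right side of \eqref{W1} reaches the first term only if $s=s(1)>0$. The right side of \eqref{W2} reaches the second only if $s=0$.

\emph{Asymptotic analysis:} Let $Q\to\infty$. Then $(\Omega+t)/Q\to1$ uniformly in the angles, and $\sqrt Q\cos\phi\le|s|+\sqrt P$, with equality attainable. So $C_M$ tends to $\frac12\log\max_{s\ge0}\big[\min\{(s+\sqrt P)^2,\,s^2+N\}/(s^2+1)\big]$, which equals
\[
\begin{cases}
\frac12\log N,& N\le P,\\[1mm]
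\frac12\log\dfrac{(N+P)^2}{4P+(N-P)^2},& P<N<P+2,\\[3mm]
\frac12\log(1+P),& N\ge P+2 .
\end{cases}
\]
For $P=1$ and $N=2$ this is $\frac12\log\frac95$, whereas the earlier bound tends to $\frac12\log2$.

\subsection{Proof of Theorem \ref{thm-wiretap}}

\emph{Converse:} Let $W=(M,K)$. Since $I(W;\mb S)\le H(K|M)$, Fano's inequality gives
\begin{equation}
R_M-\epsilon_n\le\tfrac1nI(W;\mb Y_1)-\tfrac1nI(W;\mb S).\label{G1}
\end{equation}
Together with \eqref{secrecy}, it also gives
\begin{equation}
R_M+R_K-\epsilon_n\le\tfrac1nI(W;\mb Y_1)-\tfrac1nI(W;\mb Y_N).\label{G2}
\end{equation}

Let $\mb V=\mb X+\mb S$. If $\langle\mb V,\mb S\rangle<0$, replace $\mb X$ by $-\mb X-2\mb S$. This changes only the sign of $\mb V$ and lowers the input power. Next adjust the mean of $\mb X$ so that $\|\mb X\|^2=P+1/n$, and define $\mu,\nu,\Omega$ as in the proof of Theorem \ref{thm-capacity}. Then $\mu\ge0$ and $\nu>0$.

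Take $r$ from Theorem \ref{thm-upper}. If $r<\mu$, choose $t$ with $s(t)=r$. Otherwise choose $t=\infty$, so that $\kappa_t=0$ and $s(t)=\mu\le r$. In both cases \eqref{kappa} holds with $r$ in place of $s(t)$. Apply \eqref{ub3} with $\mb A=\mb S/\sqrt Q$, $\sigma=0$ and $\kappa=\kappa_t$. This vector is standard Gaussian, so $\frac12\log\EP(\mb A|W)=-\frac1nI(W;\mb S)$. Hence \eqref{G1} gives
\[
R_M-\epsilon_n\le\frac12\log\frac{\Omega+1}{r^2+1}+\log\cos\phi_t .
\]
By \eqref{G2} and \eqref{ub2},
\[
R_M+R_K-\epsilon_n\le\frac12\log\frac{(\Omega+1)(r^2+N)}{(\Omega+N)(r^2+1)} .
\]
Both right sides are nonincreasing in $r$, so we may replace $r$ by $s(t)\le r$. They then become \eqref{W1} and \eqref{W2} for the auxiliary RV $U_t$. The passage to the limit is as before.

\emph{Direct part:} Fix a test input and a nonnegative pair satisfying \eqref{W1} and \eqref{W2}. We may assume $u\ne0$, since otherwise both rates vanish. The right side of \eqref{W2} is then positive. If the right side of \eqref{W1} is zero, then $\nu\ne0$, because $\nu=0$ would force $\phi=0$ and $u=0$. By Lemma \ref{lem-aux}(i), a small change of $\phi$ with $\psi-\phi$ fixed then makes it positive. By continuity it suffices to treat strict inequalities, and we can choose $R_0$ with
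\[
R_0>I(U;Y_N),\qquad R_K+R_0>I(U;S),\qquad R_M+R_K+R_0<I(U;Y_1).
\]

Draw codewords $\mb u(m,j,l)$ from $p_U^n$, where the three indices have rates $R_M$, $R_K$ and $R_0$. Given $(m,\mb s)$, the encoder picks $(j,l)$ with probability proportional to $p^n_{S|U}(\mb s|\mb u(m,j,l))$. It sets $K=j$ and sends the prescribed linear function of the codeword and $\mb s$.

Consider the ideal experiment in which $(m,j,l)$ is uniform and $\mb s$ is drawn from $p^n_{S|U}(\cdot|\mb u(m,j,l))$. By the second inequality and soft covering, it is at vanishing expected total variation distance from the real one. In the ideal experiment, $\mb Y_1$ and $\mb Y_N$ are outputs of memoryless channels whose input is the codeword. The third inequality makes decoding reliable. The first inequality and soft covering show that the law of $(M,K,\mb Y_N)$ is close in total variation to the product of the uniform law and $p^n_{Y_N}$. Some sequence of codebooks has all these properties. Finally, a total variation distance $\epsilon$ from such a product costs at most $O(n\epsilon)+\log2$ in conditional entropy, which gives \eqref{secrecy}. \hfill$\blacksquare$

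\section{Summary and Discussion}

We have determined the capacity regions of the Gaussian cognitive Z-interference channel, of the cognitive channels with $|b|\ge1$ and $0\le ab\le1$, and of the Gaussian dirty-paper wiretap channel. In each case a detuned Gaussian auxiliary RV is optimal. Such a variable is exactly tuned to another component of a compound channel. Assigning an auxiliary RV to every component, as Piantanida and Shamai did to improve achievable rates, thus identifies where each step of a converse is tight.

The result does not cover the whole Gaussian cognitive interference channel. If $ab>1$ or $ab<0$, then $\delta$ or $a$ is negative in the proof of Theorem \ref{thm-capacity}, and the bounds on the individual rate and on the sum rate need not lead to the same test input. Outside the previously solved regimes these cases remain open. So does the wiretap channel whose eavesdropper sees the input and the interference in a different proportion from the legitimate receiver.

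\end{document}
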